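# The spin alignment of vector mesons from tensor-polarized light front partons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The origin of the spin alignment of the $\phi$ meson in heavy ion collisions is unsettled, and it has been attributed to the light front structure of the meson. We calculate the spin density matrix with all Fock components included, for statistical hadronization from a maximum-entropy state with given quark and gluon shear stresses. To first order in the stresses, $\rho_{00}-1/3$ is proportional to the difference between the quark and gluon anisotropies. Its coefficient is a known QCD quantity, the second moment $d$ of the tensor-polarized quark distribution of the meson. This moment vanishes for every two-body wave function. For weakly coupled quarkonium we derive $d=\frac{49}{60}\Delta/M>0$, where $\Delta$ is the hyperfine splitting. In Bjorken flow with quarks more anisotropic than gluons, a positive $d$ gives an azimuthally averaged $\rho_{00}>1/3$ at midrapidity for every transverse momentum.

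## 1. Introduction

The spin alignment of vector mesons, the deviation of $\rho_{00}$ from $1/3$, was proposed as a probe of quark polarization in non-central collisions [1]. STAR finds $\rho_{00}-1/3\approx0.018$ for the $\phi$ meson at $\sqrt{s_{NN}}\le62$ GeV [2], far more than vorticity can produce. Proposed explanations include fluctuating strong fields [3,4] and the shear of the fluid [5–7].

For shear, the coefficient has been calculated from model vertices, self-energies or collision kernels. Most recently, Dong, Sheng, Yin, Rischke and Wang [8] studied the coalescence of quarks with anisotropic momenta. They obtain a negative alignment of order $10^{-3}$ with a vector vertex and a positive one of order $10^{-2}$ with a spin-orbit vertex of free strength. Even the sign is therefore left to the model.

Fu, Gao, Liu and Song [9] suggested that the alignment is fixed by the light front structure of the meson. From the valence spinors they obtained $\rho_{00}>1/3$ and ascribed the excess to gluon interactions. Their result depends on a renormalization scale. They left open its momentum dependence and the relation of the light front axis to the collision geometry.

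In this paper we derive a relation between spin alignment and light front structure that contains all Fock components. It holds at any meson momentum and depends on neither the light front axis nor the renormalization scale. It replaces the model vertex by a QCD matrix element, which we then calculate at weak coupling.

Several ingredients are known. Maximum-entropy freeze-out was developed in Ref. [10], tensor-polarized parton distributions in Ref. [11], and their momentum sum rule in Ref. [12]. Parton distributions have also been used to transfer Lorentz-violating couplings from partons to hadrons [13]. To our knowledge, the relation to spin alignment and the weak-coupling value of the coefficient are new.

## 2. Light front momentum operators and spin density matrix

We first identify what the valence spinors can produce by themselves. The upper components of the light front spinor contain the matrix $p_0+m+\vec\sigma\cdot\vec p\,\sigma^3$. It is proportional to the Melosh rotation $e^{i\theta\sigma_n}$ [14], with

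$$\tan\theta=\frac{p_\perp}{p^++m},\qquad \sigma_n=\frac{p_y\sigma^1-p_x\sigma^2}{p_\perp}.$$

The two constituents have opposite transverse momenta. Up to a factor, the transition matrix of Ref. [9] is therefore the map $\sigma\to e^{-i\theta\sigma_n}\sigma\,e^{-i\theta'\sigma_n}$. It rotates the two Pauli matrices orthogonal to $\sigma_n$ into each other, and it sends $\sigma_n$ to $\sigma_n\cos(\theta+\theta')-i\sin(\theta+\theta')\,\mathbb 1$. If only the Pauli components are kept, the three weights are $1$, $1$ and $\cos^2(\theta+\theta')$, so that

$$\rho_{00}=\frac1{3-\sin^2(\theta+\theta')},\qquad 
\sin^2(\theta+\theta')=\frac{p_\perp^2(s+s')^2}{(ss'+p_\perp^2)^2+p_\perp^2(s-s')^2},\tag{1}$$

where $s=p^++m$ and $s'=p'^++m$. This is Eq. (11) of Ref. [9] for equal masses.

The whole excess in Eq. (1) comes from omitting the unit matrix, which is the light front spin singlet. Unpolarized quarks populate that state too, and restoring it gives $\rho_{00}=1/3$. Rotation does not supply an excess either. In equilibrium at angular velocity $\omega$ one has $\rho_{00}=[1+2\cosh(\omega/T)]^{-1}\le1/3$ [15], however the meson spin is shared among the constituents. We therefore put the anisotropy of the medium into the calculation explicitly, through two assumptions.

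**(A)** At hadronization, a fluid cell is described in its rest frame by

$$\hat\rho=\frac1Z\,e^{-(H+\delta H)/T},\qquad \delta H=\sum_a\zeta_{a,\mu\nu}\int d^3x\;T_a^{\mu\nu}(x).\tag{2}$$

Here $H$ is the QCD Hamiltonian. The index $a$ runs over the quark flavors, with antiquarks included, and the gluon. $T_a^{\mu\nu}$ is the gauge-invariant, symmetric, traceless energy-momentum tensor of species $a$. Equation (2) is the state of maximum entropy at given energy and given $\langle T_a^{\mu\nu}\rangle$, and the symmetric traceless tensors $\zeta_a$ are the Lagrange multipliers. Chemical potentials would cancel from the spin density matrix.

**(B)** The meson is narrow and dilute, and its occupation matrix is the one-meson block of $\hat\rho$. This is statistical hadronization at leading order in the cluster expansion [16].

For free partons, $\delta H$ shifts the energy in the distribution function by $\zeta_{a,\mu\nu}p^\mu p^\nu/p^0$. This is the shear correction of kinetic theory with a momentum-independent relaxation time $\tau_a$, for which $\zeta_a^{ij}=\tau_a\,\partial^{\langle i}v^{j\rangle}$. Here $\vec v$ is the flow velocity, $\partial^i$ stands for $\partial/\partial x^i$, and angle brackets denote the symmetric traceless part. In Bjorken flow at proper time $\tau$,

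$$\zeta_a^{ij}=\tfrac12\,\xi_a\,\hat z^{\langle i}\hat z^{j\rangle},\qquad \xi_a=2\tau_a/\tau,\tag{3}$$

and $\xi_a$ is the usual anisotropy parameter [17] to first order.

Let $|P,i\rangle$, $i=1,2,3$, be the linearly polarized states of a meson of mass $M$. Their polarization vectors $e_i^\mu$ are obtained from the rest frame unit vectors by a pure boost. The element $\rho_{00}$ along a unit vector $\hat n$ is then $\hat n_i\rho_{ij}\hat n_j$. The three states are eigenstates of $H$ with the same energy $E=u\cdot P$, where $u$ is the fluid four-velocity. We expand

$$e^{-(H+\delta H)/T}=e^{-H/T}-\int_0^{1/T}\!d\lambda\;e^{-(1/T-\lambda)H}\,\delta H\,e^{-\lambda H}+O(\zeta^2).$$

Between these states the integrand is independent of $\lambda$. The traceless tensors have no vacuum expectation value, so with covariant normalization

$$\rho_{ij}\propto\delta_{ij}-\frac{\delta H_{ij}}T,\qquad 
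\delta H_{ij}=\frac1{2E}\sum_a\zeta_{a,\mu\nu}\langle P,i|T_a^{\mu\nu}(0)|P,j\rangle .\tag{4}$$

In the meson rest frame, $T_a^{\mu\nu}$ splits into a scalar, a polar vector and a spin-two tensor. Parity forbids the vector. The Wigner–Eckart theorem leaves one constant for each of the other two, and boosting gives [11]

$$\langle P,i|T_a^{\mu\nu}|P,j\rangle=2A_a\,\delta_{ij}\Big(P^\mu P^\nu-\tfrac14M^2g^{\mu\nu}\Big)+2d_aM^2\,e^\mu_{\langle i}e^\nu_{j\rangle}.\tag{5}$$

The light front identifies these constants. The operator $T_a^{++}$ is the density of the momentum $P^+$ carried by species $a$. Its expectation value at helicity $\lambda$ is therefore $2(P^+)^2\langle x\rangle_a^\lambda$. At rest $P^+=M$ and $e_i^+=\delta_{i3}$, so Eq. (5) gives

$$\langle x\rangle_a^0=A_a+\tfrac23d_a,\qquad \langle x\rangle_a^{\pm1}=A_a-\tfrac13d_a .\tag{6}$$

In terms of the parton distributions $f_a^\lambda$,

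$$d_a=\int_0^1dx\;x\,\delta_Tf_a(x),\qquad \delta_Tf_a=f_a^0-f_a^{\pm1}.\tag{7}$$

For quarks, $\delta_Tf_a$ is the distribution measured by the structure function $b_1$, and $d_a$ is the moment called $d_2$ in lattice studies [18,19]. The momentum fractions add to one at each helicity, which gives the sum rule $\sum_ad_a=0$ [12].

We now insert Eq. (5) into Eq. (4). The $A_a$ terms cancel on normalizing, and the sum rule eliminates $d_g$. Under (A) and (B), the spin density matrix is

$$\boxed{\;\rho_{ij}(P)=\frac{\delta_{ij}}3-\frac{M^2}{3T\,u\cdot P}\sum_{q}d_q\,(\zeta_q-\zeta_g)_{\mu\nu}\;e^\mu_{\langle i}e^\nu_{j\rangle}+O(\zeta^2).\;}\tag{8}$$

No Fock truncation or expansion in the coupling has been made. The light front axis served only to identify the Lorentz scalars $d_q$, and the direction of the alignment is set by the fluid. Equation (8) also shows that an anisotropy common to quarks and gluons produces no alignment, whatever the structure of the meson.

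The result is independent of the renormalization scale. A change of scale mixes the $T_a$ linearly, and the $\zeta_a$ that describe the same state change inversely, so $\sum_ad_a\zeta_a$ is fixed. By the sum rule, the total quark moment

$$d\equiv\sum_qd_q=-d_g$$

is renormalized multiplicatively. Its sign is therefore the same at all scales.

The normalization can be checked with a free Proca field, taking its mass term and its Maxwell term as two species with multipliers $\zeta_1$ and $\zeta_2$. The mass term has $T^{++}=M^2(A^+)^2$. It carries all the momentum at helicity zero and none at helicity $\pm1$, so $d_1=1=-d_2$. At zero momentum,

$$H+\delta H=\tfrac12\vec E\,(1-2\zeta_2)\,\vec E+\tfrac12M^2\vec A\,(1+2\zeta_1)\,\vec A .$$

For diagonal $\zeta_{1,2}$ the frequencies are $M[1+(\zeta_1-\zeta_2)_{ii}]$ to first order, as Eqs. (4) and (5) require.

The shape of the distortion in (A) can also be generalized. Let $\delta H$ be any finite sum of unpolarized twist-two operators of even spin $n\ge2$, with symmetric traceless coefficients $c_{a,n}$. It shifts the energy of a free parton by $h_a(p)/p^0$, where

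$$h_a=\sum_nh_{a,n},\qquad h_{a,n}(p)=c_{a,n}^{\mu_1\dots\mu_n}p_{\mu_1}\cdots p_{\mu_n}.$$

On the light cone this covers every even polynomial without a constant term. The spin-dependent part of the matrix element of the $n$th operator is $2d_{a,n}M^2e^{\mu_1}_{\langle i}e^{\mu_2}_{j\rangle}P^{\mu_3}\cdots P^{\mu_n}$, symmetrized and with traces removed, where $d_{a,n}=\int dx\,x^{n-1}\delta_Tf_a$ [11,19]. Contracting with $c_{a,n}$ gives

$$\frac{2d_{a,n}M^2}{n(n-1)}\,e^\mu_{\langle i}e^\nu_{j\rangle}\,\partial_\mu\partial_\nu h_{a,n}(P).$$

The function $\partial_\mu\partial_\nu h_{a,n}$ is homogeneous of degree $n-2$, and $\int_0^xdy\,(1-y/x)\,y^{n-2}=x^{n-1}/[n(n-1)]$. The sum over $n$ can therefore be performed:

$$\rho_{ij}-\frac{\delta_{ij}}3=-\frac{M^2}{3TE}\sum_a\int_0^1\!dx\,\delta_Tf_a(x)\int_0^x\!dy\,\Big(1-\frac yx\Big)\,e^\mu_{\langle i}e^\nu_{j\rangle}\,(\partial_\mu\partial_\nu h_a)(yP).\tag{9}$$

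The first-order response to any such distortion is thus fixed by the collinear distributions $\delta_Tf_a$. The moments with $n>2$ obey no momentum sum rule, so the cancellation between quarks and gluons is special to Eq. (8). In what follows we keep the maximum-entropy form (2).

## 3. Evaluation with the meson wave function

In terms of the normalized light front wave functions $\psi_N^\lambda$ of the Fock components $N$, the total quark moment is

$$d=\sum_N\int[dx\,d^2k_\perp]_N\,\Big(|\psi_N^{+1}|^2-|\psi_N^{0}|^2\Big)\sum_{k\,\in\,\text{gluons}}x_k ,\tag{10}$$

with parton helicities and colors summed. Only components that contain gluons contribute. For a $\phi$, $J/\psi$ or $\Upsilon$ described by a two-body wave function, all $d_a$ vanish and Eq. (8) gives $\rho_{00}=1/3$. This holds for any admixture of orbital angular momentum. In this precise sense the alignment is a gluonic effect, as anticipated in Ref. [9]. Positivity of the gluon fractions in Eq. (6) also bounds it by the mean gluon momentum fraction:

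$$-3A_g\le d\le\tfrac32A_g .\tag{11}$$

We now calculate $d$ for the $1\,{}^3S_1$ state of a quark and an antiquark of mass $m$, heavy enough that the binding is Coulombic. By Eqs. (4) and (5), a spatial traceless $\zeta$ applied to species $a$ alone shifts the levels of a meson at rest by

$$\delta H_{ij}=M\,d_a\,\zeta_{ij}.\tag{12}$$

This shift can be found by ordinary bound state perturbation theory. We calculate it separately for quarks and gluons, so that the sum rule provides a check.

Let $\alpha=4\alpha_s/3$ and $\kappa=m\alpha/2$. The leading Hamiltonian is $H_0=p^2/m-\alpha/r$, with ground state $\psi=(\kappa^3/\pi)^{1/2}e^{-\kappa r}$ and energy $E_0$. In this state $\langle1/r\rangle=\kappa$ and $\langle1/r^2\rangle=2\kappa^2$.

A splitting of rank two in spin needs both quark spins. At order $m\alpha^4$ it can therefore involve only the chromomagnetic spin-spin force [20],

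$$V=\frac{8\pi\alpha}{3m^2}\,\vec S_1\!\cdot\!\vec S_2\,\delta^3(r)+\frac{3\alpha}{m^2r^3}\,S_1^k\,\hat r_{\langle k}\hat r_{l\rangle}\,S_2^l .\tag{13}$$

Spin-orbit terms are linear in spin and must act twice, which is of higher order. One-gluon annihilation is absent for a color singlet. The first term of Eq. (13) gives the hyperfine splitting

$$\Delta=\frac{8\alpha\kappa^3}{3m^2}=\frac{m\alpha^4}3 .$$

We need two identities for a symmetric traceless matrix $X$:

$$\langle i|\,\vec S_1X\vec S_2\,|j\rangle=-\tfrac12X_{ij},\qquad \int\frac{d\Omega}{4\pi}\,\hat r_{\langle i}\hat r_{j\rangle}\,(\hat rX\hat r)=\tfrac2{15}X_{ij}.\tag{14}$$

The first follows by taking $X$ diagonal, since in the state $|i\rangle$ the product $S_1^kS_2^k$ equals $-1/4$ for $k=i$ and $+1/4$ otherwise.

The tensor force adds a $D$ wave $\chi_{ij}$ to the wave function $\delta_{ij}\psi$. It satisfies

$$(H_0-E_0)\chi_{ij}=\frac{3\alpha}{2m^2r^3}\,\hat r_{\langle i}\hat r_{j\rangle}\psi .$$

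Following the method of Ref. [21], we write $\chi_{ij}=g(r)\,\hat r_{\langle i}\hat r_{j\rangle}\psi$. The operator on the left then acts as $g\to(-g''-2g'/r+2\kappa g'+6g/r^2)/m$. It sends $1/r+\kappa/3$ to $6/(mr^3)$, so the square-integrable solution is

$$\chi_{ij}=\frac{\alpha}{4m}\Big(\frac1r+\frac\kappa3\Big)\hat r_{\langle i}\hat r_{j\rangle}\,\psi .\tag{15}$$

A spin-independent quadrupole perturbation $W$ contributes $2\langle\chi_{ij}|W|\psi\rangle$ to Eq. (12).

For the quarks, $\delta H$ replaces the kinetic momentum $\vec\Pi$ in the Dirac Hamiltonian by $(1+\zeta)\vec\Pi$. The Pauli Hamiltonian $[\vec\sigma\cdot(1+\zeta)\vec\Pi]^2/2m$ then changes in two ways.

First, each magnetic moment is multiplied by $1-\zeta$, because $(1+\zeta)\vec\Pi\times(1+\zeta)\vec\Pi=(1-\zeta)(\vec\Pi\times\vec\Pi)$ to first order. In an $S$ wave only the contact term of Eq. (13) feels this change. It contributes $-2\Delta\langle i|\vec S_1\zeta\vec S_2|j\rangle=\Delta\,\zeta_{ij}$.

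Second, the kinetic energy acquires $W=2\,\vec p\,\zeta\,\vec p/m$, for which $W\psi=-(2/m)(\hat r\zeta\hat r)(\kappa^2+\kappa/r)\psi$. This contributes

$$-\frac{\alpha}{m^2}\,\frac2{15}\Big\langle\Big(\frac1r+\frac\kappa3\Big)\Big(\kappa^2+\frac\kappa r\Big)\Big\rangle\zeta_{ij}=-\frac{\alpha}{m^2}\,\frac2{15}\,\frac{11\kappa^3}3\,\zeta_{ij}=-\frac{11}{60}\Delta\,\zeta_{ij}.$$

Adding the two terms, we obtain at leading order in $\alpha_s$

$$\boxed{\;d=\frac{49}{60}\,\frac\Delta M=\frac{49}{360}\Big(\frac{4\alpha_s}3\Big)^4>0 .\;}\tag{16}$$

For the gluons, $\delta H=-\zeta_{kl}\int d^3x\,(E_kE_l+B_kB_l)$, and we need the cross terms between the fields of the two quarks. The electric one is $8\pi\alpha\,(\vec q\,\zeta\,\vec q)/q^4$ in momentum space, that is, $W=-\alpha(\hat r\zeta\hat r)/r$. It contributes

$$-\frac{\alpha^2}{2m}\,\frac2{15}\Big\langle\frac1{r^2}+\frac\kappa{3r}\Big\rangle\zeta_{ij}=-\frac7{60}\Delta\,\zeta_{ij}.$$

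The magnetic field of a moment $\vec\mu$ is $(1-\hat q\hat q)\vec\mu$, and in a color singlet $\mu_1^k\mu_2^l=-4\pi\alpha S_1^kS_2^l/m^2$. The angular average of $(1-\hat q\hat q)\,\zeta\,(1-\hat q\hat q)$ is $(1-\frac23+\frac2{15})\zeta=\frac7{15}\zeta$. The magnetic cross term is thus

$$2\cdot\frac7{15}\cdot\frac{4\pi\alpha}{m^2}\,|\psi(0)|^2\,\langle i|\vec S_1\zeta\vec S_2|j\rangle=-\frac{42}{60}\Delta\,\zeta_{ij}.$$

The total is $Md_g=-\frac{49}{60}\Delta$. The two calculations share only the wave function (15), and they satisfy the sum rule exactly.

The coefficient $49/60$ is insensitive to the binding potential. For a harmonic potential with the same spin forces, $\psi\propto e^{-br^2/2}$, and the change of kinetic energy adds $\frac b2r^2(\hat r\zeta\hat r)\psi$ to the wave function. The cross term with the tensor force is then $-\frac{\alpha b}{5m^2}\langle1/r\rangle\zeta_{ij}=-\frac3{20}\Delta\,\zeta_{ij}$. The coefficient becomes $51/60$.

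We now turn to the collision. We take a common anisotropy $\xi_q$ for the quark flavors that contribute, and write $\delta\xi=\xi_q-\xi_g$. For a meson at rest in the fluid, Eqs. (3), (8) and (16) give along the out-of-plane axis $y$

$$\rho_{00}-\frac13=\frac{M\,d}{18\,T}\,\delta\xi=\frac{49}{1080}\,\frac\Delta T\,\delta\xi .\tag{17}$$

The first form is general and the second holds at weak coupling. In a weakly coupled plasma quarks relax more slowly than gluons [22], so $\delta\xi>0$ and the alignment is positive.

For a moving meson we average over a surface of constant $\tau$. Let the meson have zero rapidity, transverse mass $m_T$ and azimuth $\varphi$. A cell at space-time rapidity $\eta$ has $u=(\cosh\eta,0,0,\sinh\eta)$ and anisotropy axis $l=(\sinh\eta,0,0,\cosh\eta)$. Equation (3) becomes $\zeta_a=\frac12\xi_a[\,ll-\frac13(uu-g)]$. Since $e_i^0=P_i/M$ and $e_i^z=\hat z_i$, the part of the contraction that is even in $\eta$ is

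$$\zeta_{a,\mu\nu}e^\mu_{\langle i}e^\nu_{j\rangle}=\frac{\xi_a}2\Big[\Big(1+\frac23\sinh^2\eta\Big)\hat z_{\langle i}\hat z_{j\rangle}-\frac{1-2\sinh^2\eta}3\,\frac{P_{\langle i}P_{j\rangle}}{M^2}\Big].$$

The Cooper–Frye weight is $\cosh\eta\;e^{-w\cosh\eta}$ with $w=m_T/T$. Its factor $\cosh\eta$ cancels against $u\cdot P=m_T\cosh\eta$ in Eq. (8). The integrals of $1$, $\cosh\eta$ and $\sinh^2\eta$ against $e^{-w\cosh\eta}$ are $2K_0(w)$, $2K_1(w)$ and $2K_1(w)/w$.

By boost invariance, the result at rapidity $Y$ differs only by a Wigner rotation in the plane of $\vec P_T$ and $\hat z$. Its angle obeys

$$\cos\Omega=\frac{m_T+M\cosh Y}{M+m_T\cosh Y}.$$

The $y$ axis then has squared projections $\sin^2\!\varphi\,\sin^2\Omega$ on $\hat z$ and $\sin^2\!\varphi\,\cos^2\Omega$ on $\hat P_T$. This gives the full momentum dependence,

$$\rho_{00}-\frac13=\frac{M^2d\,\delta\xi}{18\,T\,m_T}\Big[c_1\big(1-3\sin^2\!\varphi\,\sin^2\Omega\big)+c_2\frac{P_T^2}{M^2}\Big(\sin^2\!\varphi\,\cos^2\Omega-\frac13\Big)\Big],\tag{18}$$

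$$c_1=\frac{K_0(w)}{K_1(w)}+\frac2{3w},\qquad c_2=\frac{K_0(w)}{K_1(w)}-\frac2w .$$

At $Y=0$ the azimuthal average of the bracket is $c_1+c_2P_T^2/(6M^2)$. The inequality $\cosh\eta-1\le\frac12\sinh^2\eta$ implies $K_0/K_1\ge1-1/(2w)$. Hence $c_2>0$ for $w>5/2$, which holds for all vector mesons at hadronization. *If $d\,\delta\xi>0$, the azimuthally averaged first-order alignment at midrapidity is therefore positive for every $P_T$.*

Since $\sin^2\Omega$ grows with $|Y|$, the alignment decreases away from midrapidity. The vector field fluctuation model predicts an increase [23]. A confirmed increase would thus count against Eq. (18) as the dominant contribution.

Table 1 evaluates Eqs. (16) and (17) with physical hyperfine splittings. For the $\phi$ we use the lattice mass 0.69 GeV of the $s\bar s$ pseudoscalar [24].

| | $\phi$ | $J/\psi$ | $\Upsilon$ |
|---|---|---|---|
| $M$ [GeV] | 1.02 | 3.10 | 9.46 |
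| $\Delta$ [GeV] | 0.33 | 0.113 | 0.062 |
| $d$ | 0.26 | 0.030 | 0.005 |
| $(\rho_{00}-1/3)/\delta\xi$ | 0.10 | 0.033 | 0.018 |

*Table 1: Estimates for mesons at rest in the fluid, at $T=155$ MeV. The $\phi$ column extrapolates Eq. (16) well beyond weak coupling.*

The extrapolation can be compared with lattice QCD. The quenched calculation of Ref. [18] gives $0.107(52)$, $0.128(75)$ and $0.29(20)$ per valence quark at the scale 2.4 GeV, for vector meson masses of about 1.3, 1.2 and 1.0 GeV. These correspond to $d=0.21(10)$, $0.26(15)$ and $0.6(4)$. They agree with Table 1 in sign and size, although none is more than about two standard deviations from zero.

For an order of magnitude, we take the mean anisotropies estimated in Ref. [8], $\xi\approx0.4$ at low and $\xi\approx0.1$ at high collision energy. We take $\xi_q/\xi_g\approx1.7$, as suggested by Ref. [22]. With ideal gas enthalpy weights for three flavors, this means $\delta\xi\approx\xi/2$. For the $\phi$ at $P_T=1.5$ GeV and $Y=0$, the azimuthal average of Eq. (18) is $0.27\,d\,\delta\xi$. With $d=0.26$ it is about $0.014$ at low energy and $0.003$ at high energy. This has the sign, the size and the energy trend of the data [2]. It is only an estimate, because $d$ and $\delta\xi$ are each uncertain by at least a factor of two and transverse flow is neglected.

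## 4. Summary

The excess of $\rho_{00}$ obtained from valence light front spinors disappears when all spin states of the pair are counted. A relation between spin alignment and light front structure nevertheless exists. Under assumptions (A) and (B) it is Eq. (8), which includes all Fock components and holds at any meson momentum. Its only structural input is the second moment of the tensor-polarized parton distributions, and Eq. (9) extends it to more general distortions of the parton momenta.

The total quark moment is nonzero only because gluons carry different momentum fractions in transverse and longitudinal mesons. At weak coupling we obtained $d=\frac{49}{60}\Delta/M$ from both the quark and the gluon stress tensor. In that regime the sign of the coefficient, which depends on the chosen vertex in coalescence models, is fixed by the hyperfine interaction.

Assumptions (A) and (B) have not been derived from the collision dynamics. They leave out hadronic rescattering and additional correlations in the plasma, such as those of Refs. [3,4]. In particular, Eq. (8) should not be applied to the observed $K^{*0}$, which decays and is regenerated after hadronization. A quantitative test for the $\phi$ needs a lattice value of $d$, accessible with the methods of Ref. [19], and a hydrodynamic calculation that follows the quark and gluon shear stresses separately.
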